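\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Free Fields on Fluctuating Horizons\\[4pt] and a Critical Spin for Kerr}

\vspace{1cm}
{\bf Abstract}
\end{center}

We study a timelike boundary that moves near a black hole horizon under the Gibbons-Hawking-York action, with the bulk metric held fixed. For any compact bifurcate Killing horizon of an Einstein spacetime, the first dynamical term of the near-horizon expansion is exactly quadratic in the support function of the boundary. Neither the amplitude nor the rotation needs to be small. When a pressure fixes its average location, the boundary is a massless Klein-Gordon field at all wave numbers. For strictly stable horizons we find the exact range of pressures without growing modes. Its ends are a Ma\~n\'e critical value and the lowest eigenvalue of a Schr\"odinger operator on the horizon. For Kerr the range closes at a unique spin, $0.924<GJ/(GM)^2<0.925$. Below this spin the shape fluctuations carry an entropy smaller than $2$ at the Hawking temperature, so they cannot account for the black hole entropy.

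\tableofcontents

\section{Introduction}

The area law suggests that the entropy of a black hole belongs to degrees of freedom located at the horizon. The brick wall model \cite{tHooft} looks for them among the quantum fields just outside it. The membrane paradigm \cite{Thorne,Parikh} gives mechanical properties to a timelike surface in the same region. It is natural to ask whether the position of such a surface is a dynamical field, and how much entropy this field carries.

Mei \cite{Mei} proposed to take the surface as a physical boundary of spacetime, governed by the Gibbons-Hawking-York (GHY) term \cite{York,GH}. He placed it at $r=r_+[1+\epsilon(1+\Phi)]$ in a fixed Kerr background and expanded in $\epsilon$ and $\Phi$. The leading time derivatives formed a total derivative. He then assumed that the action should be evaluated at the average location of the boundary instead of its actual location, and pointed out that this step lacked a derivation. It gave a massless scalar at large wave number, which he solved for slow rotation. Matching its energy and entropy to those of the black hole fixed $\epsilon$ and a cutoff at the Planck scale.

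The absence of dynamics at leading order has been seen again since. Lehner, Myers, Poisson and Sorkin found that the action of a surface approaching the Kerr horizon has a limit independent of its radial motion \cite[App.~A]{LMPS}. Maitra, Maity and Majhi found that the GHY term gives only a total derivative for the supertranslation mode of Kerr \cite{Maitra}. In other settings, Carlip obtained a Schwarzian from the boundary term after reduction to two dimensions \cite{Carlip}, and Verlinde and Zurek studied a bilinear action for shockwave shifts of a horizon \cite{VZ}. The most detailed recent studies of a boundary near a horizon \cite{Anninos,Galante} use conformal boundary conditions. They include bulk gravitational perturbations, which we will not, and their black hole and cosmological backgrounds are spherically symmetric. Spherical membranes with curvature terms were studied earlier in \cite{Larsen}.

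In this paper we keep the fixed background of \cite{Mei} and evaluate the action where the boundary actually is. The dynamics appears one order beyond the total derivative. We obtain four results, which to our knowledge are new.

First, the action at this order is exactly that of a free field. This holds at finite amplitude, for all wave numbers and all subextremal spins, and in every dimension $n\ge4$. Second, the GHY term alone has no stationary solution near a strictly stable horizon. Once a pressure and a constant subtraction are allowed, stationary solutions exist, and we give a necessary and sufficient condition for their stability that assumes no spatial symmetry. Third, for Kerr this condition can be met only up to a critical spin. Fourth, the entropy of the shape fluctuations is of order one. The last result does not support the statistical interpretation proposed in \cite{Mei}.

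Several of our tools are borrowed. The variation of the total mean curvature is classical \cite{Reilly} and is familiar for branes \cite{Arreaga,dRT}. Thin perturbed tubes have been expanded in Riemannian geometry \cite{MMP}. Support functions are the standard way to make curvature integrals of convex bodies polynomial \cite{Schneider}. The idea that the lowest eigenvalue of a horizon stability operator is a pressure is due to Jaramillo \cite{Jaramillo}.

Section 2 sets up the action. Section 3 derives its near-horizon form. Section 4 treats the stationary solutions and their stability, and section 5 applies the result to Kerr. Section 6 deals with quantization and entropy. Section 7 summarizes and lists the assumptions that remain.

\section{Boundary action}

Let $g$ be a smooth solution of $R_{\mu\nu}=\frac{2\Lambda}{n-2}g_{\mu\nu}$ in $n\geq4$ dimensions. Let $B$ be a timelike hypersurface outside the horizon, with induced metric $h$ and with unit normal $N$ pointing away from the hole. We write
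\be
K_{ij}=\tfrac12{\cal L}_Nh_{ij}\,,\qquad K=h^{ij}K_{ij}\,,\qquad \sigma_2=\tfrac12\big(K^2-K_{ij}K^{ij}\big)\,.
\ee
Our $K$ is half of that in \cite{Mei}. The Gauss equation gives $2\sigma_2=R[h]-2\Lambda$.

The physical spacetime is the exterior of $B$, whose outward normal is $-N$. We take the action
\be
I=\frac1{16\pi G}\int_{\rm ext}\!\sqrt{-g}\,(R-2\Lambda)-\frac1{8\pi G}\int_B\!\sqrt{-h}\,(K-K_0)+\frac{\lambda}{4\pi G}\,\cV\,.\label{action}
\ee
Here $K_0$ is a constant subtraction, or equivalently a tension $-K_0/8\pi G$. The quantity $\cV$ is the spacetime volume between the horizon and $B$, measured with $g$. Fixing $\cV$ is a covariant way to fix the average location of the boundary, and $\lambda$ is the Lagrange multiplier for this constraint. We call $\lambda$ the pressure. The pure GHY problem is the special case $\lambda=K_0=0$.

Now move $B$ with normal velocity $\zeta$ at fixed $g$. Up to tangential reparametrizations,
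\be
\big(\sqrt{-h}\,\big)^{\displaystyle\cdot}=\zeta K\sqrt{-h}\,,\qquad \dot K=-\Box_h\zeta-(K_{ij}K^{ij}+R_{NN})\,\zeta\,,\qquad\dot\cV=\int_B\!\sqrt{-h}\,\zeta\,.
\ee
Since $R-2\Lambda=2R_{NN}$, the change of the bulk term cancels the $R_{NN}$ term. Apart from terms on the initial and final cuts of $B$, we are left with
\be
\dot I=-\frac1{4\pi G}\int_B\!\sqrt{-h}\;\zeta\,\Big(\sigma_2-\lambda-\tfrac12K_0K\Big)\,.\label{variation}
\ee
The exact equation of motion is therefore $\sigma_2=\lambda+\frac12K_0K$. It is fully nonlinear in the embedding.

\section{Effective action near a Killing horizon}

Suppose that a Killing field $\xi$, with surface gravity $\kappa>0$, vanishes on a closed connected spacelike surface $\Sigma$ of codimension two. This bifurcation surface is totally geodesic, and $\xi$ acts on its normal planes by boosts. Let $\gamma$ be its metric, $d\Sigma$ its area element and $e_a$ a local orthonormal tangent frame.

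Choose an orthonormal normal frame $(u_0,v_0)$, with $u_0$ future directed and $v_0$ pointing to the exterior. We will need only two pieces of horizon data, a one-form $A$ and a function $V$:
\be
\nabla_au_0=A_av_0\,,\qquad\nabla_av_0=A_au_0\,,\qquad V=\tfrac12R[\gamma]-\Lambda\,.
\ee
The one-form $A$ encodes the rotation. A position dependent boost of the frame changes it by an exact form. On $\mathbb R\times\Sigma$, with coordinates $(\eta,x)$, define
\be
u=u_0\cosh\eta+v_0\sinh\eta\,,\qquad v=u_0\sinh\eta+v_0\cosh\eta\,,
\ee
\be
\alpha=d\eta+A\,,\qquad D_a=\nabla_a-A_a\pd_\eta\,.
\ee
Then $\nabla u=\alpha\,v$, $\nabla v=\alpha\,u$ and $\alpha(D_a)=0$. A prime will denote $\pd_\eta$.

We describe the boundary by a smooth function $p(\eta,x)$ and a small parameter $\delta$, through the embedding
\be
X(\eta,x)=\exp_x(\delta\,Y)\,,\qquad Y=p\,v-p'u\,,\qquad p-p''>0\,,\quad p>|p'|\,.\label{embedding}
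\ee
Since $Y'=(p-p'')u$, the curve $\eta\mapsto Y$ in each normal plane is timelike and has rapidity $\eta$. Its support function is $p=g(Y,v)$. Conversely, every timelike curve with nonzero outward acceleration can be parametrized by its rapidity, and then takes this form. So (\ref{embedding}) describes any boundary that accelerates outward in each normal plane. The distance from $\Sigma$ and the Killing time are
\be
z=\delta\sqrt{p^2-p'^2}\,,\qquad\kappa t=\eta-\operatorname{artanh}(p'/p)\,.\label{polar}
\ee
The flow of $\xi$ translates $\eta$ at the rate $\kappa$. The parameter $\epsilon$ of \cite{Mei} is of order $\delta^2$.

Our first result is the following. {\it Put $K_0=2\delta\tau$, and hold $\lambda$ and $\tau$ fixed as $\delta\to0$. For every $p$ as in (\ref{embedding}), on any bounded range of $\eta$,}
\be
I=I_0-\frac1{8\pi G}\int d\eta\,d\Sigma+\frac{\delta^2}{8\pi G}\int d\eta\,d\Sigma\,\Big[\lambda\,(p'^2+p^2)-|Dp|^2-Vp^2+2\tau p\Big]+\cO(\delta^4)\,.\label{main}
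\ee
{\it Here $I_0$ does not depend on $p$, and total derivatives have been dropped at order $\delta^2$.} There is no expansion in the amplitude of $p$.

To derive (\ref{main}), identify tangent spaces by parallel transport along the geodesics $\delta\mapsto X$. For $Z$ tangent to $\mathbb R\times\Sigma$, the vector $X_*Z$ is a Jacobi field. Its initial value is the projection $\bar Z$ of $Z$ to $\Sigma$, and its initial derivative is $\nabla_ZY$. With $U=d\exp_x(u)=u+\cO(\delta^2)$ this gives
\be
X_*\pd_\eta=\delta\,(p-p'')\,U\,,\qquad X_*D_a=e_a+\delta\,(D_ap)\,v-\delta\,(D_ap')\,U+\cO(\delta^2)\,.\label{tangents}
\ee
The first formula is exact. Jacobi fields are linear in their initial data, so the remainder in the second depends only on $p$ and its first derivatives. The tangent space is spanned by $U$ and the vectors $X_*D_a+\delta(D_ap')U$. Hence the unit normal is smooth in $\delta$ at $\delta=0$, involves no second derivatives of $p$, and equals
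\be
N=v-\delta\,(D^ap)\,e_a+\cO(\delta^2)\,.
\ee

A field $W$ that is parallel along the geodesics obeys $\nabla_\delta\nabla_ZW=R(\pd_\delta X,X_*Z)W$. Thus $\nabla_ZW=\nabla_ZW|_{\delta=0}+\delta\,R(Y,\bar Z)W+\cO(\delta^2)$. Applying this to $v$ and $e_a$, we find
\begin{align}
\nabla_\eta N&=u-\delta\,(D^ap')\,e_a+\cO(\delta^2)\,,\nonumber\\
\nabla_{D_a}N&=\delta\,\big[-(D_aD^bp)\,e_b+R(Y,e_a)v\big]+\cO(\delta^2)\,.\label{weingarten}
\end{align}

Only one trace of the curvature will be needed. The symmetric form $\sum_ag(R(Y,e_a)\tilde Y,e_a)$ on the normal plane is boost invariant, so it equals $c\,g(Y,\tilde Y)$ for some function $c$. The Gauss equation of the totally geodesic surface $\Sigma$ reads $\sum_a{\rm Ric}(e_a,e_a)=R[\gamma]-2c$. The left side is $2\Lambda$, so $c=V$ and
\be
\sum_ag\big(R(Y,e_a)v,e_a\big)=Vp\,.\label{trace}
\ee

Let $\sqrt{-h}$ denote the density of $B$ relative to $d\eta\,d\Sigma$. By the definition of the shape operator, for any number $k$,
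\be
{\rm vol}\big(N,\;X_*\pd_\eta+k\nabla_\eta N,\;\{X_*D_a+k\nabla_{D_a}N\}\big)=\sqrt{-h}\,\big(1+kK+k^2\sigma_2+\cdots\big)\,.
\ee
We insert (\ref{tangents}) and (\ref{weingarten}) and compare powers of $k$. In the coefficient of $k^2$, a term containing two factors $\nabla_{D_a}N$ is $\cO(\delta^3)$. The remaining terms contain $\nabla_\eta N=u+\cO(\delta)$ and one factor $\nabla_{D_a}N$, of which only the $e_a$ component contributes at order $\delta$. Using (\ref{trace}),
\be
\frac{\sqrt{-h}}\delta=p-p''+\cO(\delta^2)\,,\qquad K\sqrt{-h}=1+\cO(\delta^2)\,,\qquad\frac{\sigma_2\sqrt{-h}}\delta=-D^2p+Vp+\cO(\delta^2)\,.\label{densities}
\ee
The counting alone gives remainders $\cO(\delta)$, and they improve by parity. In null normal coordinates $X^\pm$, boost invariance forces each monomial in the Taylor series of the line element to have as many $+$ factors as $-$ factors, counting $dX^\pm$. The series is therefore even under $X^\pm\to-X^\pm$. This map reverses the signs of $\delta$, $K$ and the signed density $\sqrt{-h}$, and preserves $\sigma_2$. So all three quantities in (\ref{densities}) have even Taylor series in $\delta$.

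Finally, apply (\ref{variation}) with $\lambda=K_0=0$ to the family (\ref{embedding}) itself, using $\delta$ as the parameter. The normal velocity is $\zeta=p+\cO(\delta^2)$, so the Einstein-Hilbert and GHY terms together obey
\be
\frac{dI}{d\delta}=-\frac\delta{4\pi G}\int d\eta\,d\Sigma\;p\,(-D^2p+Vp)+\cO(\delta^3)\,.
\ee
Their value at $\delta=0$ follows from $K\sqrt{-h}\to1$. In the same way,
\be
\cV=\frac{\delta^2}2\int d\eta\,d\Sigma\;p\,(p-p'')+\cO(\delta^4)\,,\qquad\int_B\!\sqrt{-h}=\delta\int d\eta\,d\Sigma\,(p-p'')+\cO(\delta^3)\,.
\ee
We may integrate by parts with $D$, because $D_aW^a=\nabla_aW^a-(A_aW^a)'$ is a divergence. Adding the pieces gives (\ref{main}).

The second term of (\ref{main}) is the horizon area times the elapsed boost angle. It is the familiar term that makes these two quantities conjugate \cite{CT}, and it does not affect the equation of motion. This is why no dynamics was found at leading order in \cite{Mei,LMPS}.

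\section{Classical solutions and stability}

The equation of motion of (\ref{main}) is linear,
\be
\lambda\,p''-D^2p+(V-\lambda)\,p=\tau\,.\label{eom}
\ee
Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of
\be
H=-\nabla^2+V
\ee
on $\Sigma$, and let $\psi_1>0$ be its ground state. A stationary boundary is a positive solution of $(H-\lambda)p_0=\tau$. Pairing this with $\psi_1$ shows that $\tau$ has the sign of $\lambda_1-\lambda$. For $\lambda<\lambda_1$ and $\tau>0$ there is exactly one solution, since $(H-\lambda)^{-1}$ preserves positivity. For $\tau=0$ we must have $\lambda=\lambda_1$ and $p_0\propto\psi_1$. In that case the horizon determines both the pressure and the shape of the boundary.

Setting $p=p_0(1+\Phi)$ and integrating by parts, the $\Phi$ dependent part of (\ref{main}) becomes
\be
I_2=\frac{\delta^2}{8\pi G}\int d\eta\,d\Sigma\;p_0^2\,\Big[\lambda\,\Phi'^2-|D\Phi|^2-\frac\tau{p_0}\,\Phi^2\Big]\,.\label{KG}
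\ee
For $\lambda>0$ this is a Klein-Gordon action in the metric
\be
d\hat s^2=p_0^{4/(n-3)}\Big[-\frac1\lambda\,(d\eta+A)^2+\gamma\Big]\,,\label{effmetric}
\ee
and it is exactly massless when $\tau=0$.

The fluctuations $p-p_0=e^{-i\nu\eta}\psi(x)$ have frequency $\kappa\nu$ with respect to $\xi$. They obey
\be
P(\nu)\psi=0\,,\qquad P(\nu)=-(\nabla+i\nu A)^2+V-\lambda(1+\nu^2)\,.\label{pencil}
\ee
A nonzero solution with ${\rm Im}\,\nu>0$ will be called a growing mode. The spectrum is unchanged by $A\to A+d\theta$, which is compensated by $\psi\to e^{-i\nu\theta}\psi$.

We will use a standard fact \cite[Lemma 4.1]{AMS}. A real second order elliptic operator $P$ with positive leading symbol, on a closed connected manifold, has a real principal eigenvalue $\mu$ with a positive eigenfunction. Its adjoint has the same principal eigenvalue. Pairing with the adjoint eigenfunction gives
\be
\min\frac{P\psi}\psi\le\mu\le\max\frac{P\psi}\psi\qquad\text{for every smooth }\psi>0\,.\label{barta}
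\ee
In particular $\mu$ is continuous in the coefficients of $P$.

For real $s$ the operator $P(is)$ is real, and we write $\mu(s)$ for its principal eigenvalue. At $s=1$ the pressure drops out, and $P(i)=-(\nabla-A)^2+V$ is the stability operator of $\Sigma$ as a marginally outer trapped surface \cite{AMS}. The horizon is called strictly stable if $\mu(1)>0$. We assume this from now on, and check it for Kerr in the next section. It is known that $\lambda_1\ge\mu(1)$ \cite{GS,AMS}, so $\lambda_1>0$. Hence (\ref{eom}) has no stationary boundary when $\lambda=\tau=0$. The GHY term alone cannot hold a boundary near such a horizon.

Define
\be
\lambda_*=\inf_{\theta\in C^\infty(\Sigma)}\;\max_\Sigma\,|A+d\theta|^2\,.\label{mane}
\ee
This is twice the Ma\~n\'e critical value of a charged particle moving on $\Sigma$ in the vector potential $A$ \cite{CIPP}. Mollification shows that allowing Lipschitz functions $\theta$ does not lower the infimum. Among Lipschitz functions it is attained, by weak-$*$ compactness.

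Our second result is the following. {\it On a strictly stable horizon, equation (\ref{eom}) has no growing mode if and only if}
\be
\lambda_*\le\lambda\le\lambda_1\,.\label{window}
\ee

Suppose first that (\ref{window}) holds. Pass to a gauge with $|A|^2\le\lambda$. If the gauge is only Lipschitz, we read (\ref{pencil}) weakly. For any $\psi$,
\be
\int\bar\psi\,P(\nu)\psi=c+b\,\nu-a\,\nu^2\,,\label{quadratic}
\ee
where
\be
a=\int(\lambda-|A|^2)|\psi|^2\ge0\,,\qquad b=2\int A\cdot{\rm Im}(\bar\psi\nabla\psi)\,,\qquad c=\int\bar\psi(H-\lambda)\psi\ge0\,.
\ee
The coefficients are real and $b^2+4ac\ge0$. A mode with nonreal $\nu$ therefore requires $a=b=c=0$. Now $c=0$ forces $\lambda=\lambda_1$ and $\psi\propto\psi_1$, and then $a=0$ forces $|A|^2=\lambda$. In that case $P(\nu)\psi_1=-i\nu(2A\cdot\nabla\psi_1+\psi_1\dv A)$. If this vanishes for one $\nu\neq0$, it vanishes for $\nu=i$. Back in the smooth gauge, $P(i)$ then has a positive null function, which contradicts $\mu(1)>0$. So there is no growing mode.

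Suppose next that $\lambda>\lambda_1$. Then $\mu(0)=\lambda_1-\lambda<0<\mu(1)$, so $\mu(s)=0$ for some $0<s<1$. The principal eigenfunction is a growing mode with $\nu=is$.

Suppose finally that $\lambda<\lambda_*$. We claim that $\mu(s)<0$ for some $s>1$, which again gives a growing mode by continuity. The argument is the vanishing viscosity limit familiar from Hamilton-Jacobi theory (see, e.g., \cite{Gomes}). Write the principal eigenfunction of $P(is)$ as $e^{-s\theta_s}$, and let $W_s=A+d\theta_s$. The eigenvalue equation reads
\be
\mu(s)=s\dv W_s-s^2|W_s|^2+V+\lambda(s^2-1)\,.
\ee
If $\mu(s)\ge0$ for all $s>1$, then for every smooth $q\ge0$,
\be
\int q\,|W_s|^2\le\lambda\int q-\frac1s\int\nabla q\cdot W_s+\frac1{s^2}\int q\,(V-\lambda)\,.\label{weak}
\ee
Taking $q=1$ shows that $W_s$ is bounded in $L^2$. Along a sequence $s\to\infty$ it converges weakly to some $A+d\theta$ with $\theta\in H^1$. Weak lower semicontinuity in (\ref{weak}) gives $\int q\,|A+d\theta|^2\le\lambda\int q$ for all $q\geq0$. Thus $|A+d\theta|^2\le\lambda$ almost everywhere. Then $\theta$ is Lipschitz and $\lambda_*\le\lambda$, a contradiction. This completes the proof of (\ref{window}).

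Away from the endpoints of (\ref{window}), these conclusions also hold for the exact action (\ref{action}) at small nonzero $\delta$. A change $\dot p$ moves the boundary with $\zeta=\delta\,\dot p\;g(N,d\exp_x v)$, because $U$ is tangent to $B$. So the exact Euler-Lagrange expression is
\be
\cE_\delta[p]=g(N,d\exp_xv)\,\frac{\sqrt{-h}}\delta\,\big(\sigma_2-\lambda-\delta\tau K\big)\,.
\ee
By section 3 it is a smooth function of $\delta$, of $p$, and of the first two derivatives of $p$. At $\delta=0$ the equation $\cE_\delta=0$ is (\ref{eom}).

For $\lambda<\lambda_1$ and $\tau>0$, the operator $H-\lambda$ is invertible between H\"older spaces. The implicit function theorem then gives exact stationary solutions $p_\delta\to p_0$. For $\tau=0$ it applies to the pair $(p,\lambda)$ at fixed $\int\psi_1p$, since $\lambda_1$ is simple.

The linearization of $\cE_\delta$ at such a solution is real, of second order and formally self-adjoint. Its coefficients do not depend on $\eta$, and they converge to those of (\ref{eom}). The conserved energy of a perturbation $\chi$ is thus a small deformation of
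\be
\int d\Sigma\,\Big[(\lambda-|A|^2)\,\chi'^2+|\nabla\chi|^2+(V-\lambda)\,\chi^2\Big]\,.\label{energy}
\ee
If $\lambda_*<\lambda<\lambda_1$, choose a smooth gauge with $|A|^2<\lambda$. Then (\ref{energy}) is coercive on $H^1\times L^2$, and it stays so for small $\delta$. The exact solution is therefore linearly stable. If $\lambda<\lambda_*$ or $\lambda>\lambda_1$, we have shown that $\mu(s)$ takes both signs. By (\ref{barta}) this persists for small $\delta$. So any family of exact stationary solutions that converges smoothly as $\delta\to0$ has a growing mode for small $\delta$.

As an example, take a round static horizon of radius $r_+$, with $\tau=0$. Then $A=0$ and $\lambda=V$, and the frequencies are
\be
\omega_\ell^2=\kappa^2\,\frac{\ell(\ell+n-3)}{\frac12(n-2)(n-3)-\Lambda r_+^2}\,.\label{static}
\ee
For the four dimensional Schwarzschild black hole, $\omega_\ell=\kappa\sqrt{\ell(\ell+1)}$.

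This can be checked without section 3. For $K_0=0$ the exact equation says that $R[h]$ is constant. Its linearization is $(K^{ij}-Kh^{ij})\nabla_i\nabla_j\zeta=K^{ij}R_{ij}[h]\,\zeta$. On the Schwarzschild cylinder of any radius $r$ this gives
\be
r^2\omega_\ell^2=\frac{\ell(\ell+1)}2\Big(1-\frac{r_+}{2r}\Big)-\Big(1-\frac{r_+}r\Big)\,,
\ee
which tends to (\ref{static}) as $r\to r_+$. The formula also shows why we excluded the endpoints at finite $\delta$. At fixed pressure and $\tau=0$, the zero mode $\ell=0$ acquires a growth rate of order $\delta$. Taking $\tau>0$ with $\lambda_*<\lambda<\lambda_1$ removes it.

\section{The Kerr background}

In this section we set $G=1$ and measure lengths in units of $r_+$. With $\rho=r_-/r_+\in[0,1)$ the metric is
\begin{align}
ds^2&=f\Big(\frac{dr^2}\Delta-\frac\Delta\Upsilon\,dt^2\Big)+\frac{f\,dx^2}{1-x^2}+\frac{\Upsilon(1-x^2)}f\,(d\phi-w\,dt)^2\,,\nonumber\\
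\Delta&=(r-1)(r-\rho)\,,\qquad f=r^2+\rho x^2\,,\nonumber\\
\Upsilon&=(r^2+\rho)^2-\rho\Delta(1-x^2)\,,\qquad w=\sqrt\rho\,(1+\rho)\,r/\Upsilon\,.
\end{align}
The horizon is generated by $\xi=\pd_t+\Omega\pd_\phi$, and
\be
\kappa=\frac{1-\rho}{2(1+\rho)}\,,\qquad\Omega=\frac{\sqrt\rho}{1+\rho}\,,\qquad\frac J{M^2}=\frac{2\sqrt\rho}{1+\rho}\,.
\ee
From now on $f=1+\rho x^2$ is evaluated on the horizon, and $Q=(1-x^2)/f$. Then
\be
\gamma=\frac{dx^2}Q+(1+\rho)^2Q\,d\phi^2\,,\qquad V=-\frac12\pd_x^2Q=\frac{(1+\rho)(1-3\rho x^2)}{f^3}\,.
\ee
On functions proportional to $e^{im\phi}$,
\be
H=-\pd_x\,Q\,\pd_x+\frac{m^2}{(1+\rho)^2Q}+V\,.\label{HKerr}
\ee

Take $u_0$ normal to the slice $t=0$. The reflection of $t$ and $\phi$ gives $A_x=0$. From (\ref{tangents}), $g(\xi,\pd_\phi)=-\kappa z^2A_\phi+\cO(z^3)$, where $z^2\approx4f(r-1)/(1-\rho)$. Comparing with $g(\xi,\pd_\phi)=g_{\phi\phi}(\Omega-w)$ gives
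\be
A_\phi=-\sqrt\rho\,(1+\rho)\,\frac{(1-x^2)(1+\kappa f)}{f^2}\,,\qquad|A|^2=\frac{\rho\,(1-x^2)(1+\kappa f)^2}{f^3}\,.\label{AKerr}
\ee

We can now compare with \cite{Mei}, where $r-1=\epsilon(1+\Phi_{\rm M})$. The part of $\delta^2|Dp|^2d\eta\,d\Sigma/8\pi$ that is quadratic in the spatial derivatives of a small $\Phi_{\rm M}$ is
\be
\frac\epsilon{16\pi}\Big[(1-x^2)(\pd_x\Phi_{\rm M})^2+\frac{f^2(\pd_\phi\Phi_{\rm M})^2}{(1+\rho)^2(1-x^2)}\Big]\,dt\,dx\,d\phi\,.
\ee
These are exactly the gradient terms found there. The difference lies in the kinetic term. In (\ref{main}) it is also of order $\epsilon$, while the average location prescription makes it of order one.

To check strict stability, note that $P(i)=H-|A|^2$ on axisymmetric functions. Differentiation gives
\be
\frac{H\sqrt f}{\sqrt f}=\frac{1-\rho^2x^2}{f^3}\,,\qquad\frac{P(i)\sqrt f}{\sqrt f}=\frac\kappa f\,\big[2-\kappa\rho(1-x^2)\big]>0\,.
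\ee
So $\mu(1)>0$ for all $\rho<1$, by (\ref{barta}).

The lower end of (\ref{window}) is explicit. The function $|A|^2$ decreases with $x^2$, so it is largest on the equator. For any $\theta$, the derivative $\pd_\phi\theta$ vanishes somewhere on the equator, and there $|A+d\theta|\ge|A|$. Hence
\be
\lambda_*=\rho\,(1+\kappa)^2=\frac{\rho\,(3+\rho)^2}{4(1+\rho)^2}\,.
\ee
For $0<\lambda<\lambda_*$ the equator is a closed timelike curve of the effective metric (\ref{effmetric}).

Our third result is the following. {\it There is a number $j_c$, with}
\be
0.924<j_c<0.925\,,\label{jc}
\ee
{\it such that the range (\ref{window}) is nonempty exactly when $J/M^2\le j_c$.} Below $j_c$ the massless field has no growing mode, and the exact action has linearly stable stationary boundaries arbitrarily close to the horizon. Above $j_c$, equation (\ref{eom}) has a growing mode for every $\lambda$ and $\tau$.

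We first show that $\lambda_1$ and $\lambda_*$ cross at most once. The ground state of $H$ is axisymmetric, so with $y=\rho x^2$,
\be
\frac{\lambda_1}{1+\rho}=\min_{\int\psi^2dx=1}\int_{-1}^1dx\,\Big[\frac{(1-x^2)(\pd_x\psi)^2}{(1+\rho)(1+y)}+\frac{1-3y}{(1+y)^3}\,\psi^2\Big]\,.
\ee
The first coefficient is nonincreasing in $\rho$. So is the second, whose $y$ derivative is $-6(1-y)/(1+y)^4$. On the other hand,
\be
\frac d{d\rho}\ln\frac{\lambda_*}{1+\rho}=\frac{3(1-\rho)}{\rho(1+\rho)(3+\rho)}>0\,.
\ee
Thus $(\lambda_1-\lambda_*)/(1+\rho)$ is continuous and strictly decreasing.

To locate its zero we use the trial function $\psi=f$, for which
\be
\frac{Hf}f=\frac{1-\rho+2y}{(1+y)^2}\,,\qquad\bar E\equiv\frac{\int fHf}{\int f^2}=\frac{1-\rho/3}{1+2\rho/3+\rho^2/5}\,.
\ee
The ratio $Hf/f$ increases from $1-\rho$ on the equator to $1/(1+\rho)$ at the poles. By (\ref{barta}),
\be
1-\rho\le\lambda_1\le\frac1{1+\rho}\,.\label{crude}
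\ee
The variance of $H$ in the state $f$ is at most a quarter of the squared range of $Hf/f$, that is, ${\rm Var}\le\rho^4/[4(1+\rho)^2]$.

We also need a bound on the higher eigenvalues. In (\ref{HKerr}),
\be
Q\ge\frac{1-x^2}{1+\rho}\,,\qquad\frac1{(1+\rho)^2Q}=\frac1{(1+\rho)(1-x^2)}-\frac\rho{(1+\rho)^2}\,,\qquad V\ge\frac{1-3\rho}{(1+\rho)^2}\,.
\ee
Label the eigenvalues of $H$ at fixed $m$ by $\ell\ge|m|$. The min-max principle, applied at fixed $m$ and fixed parity in $x$, compares them with those of the round sphere:
\be
\lambda_{\ell m}\ge\frac{\ell(\ell+1)}{1+\rho}+\frac{1-3\rho-\rho m^2}{(1+\rho)^2}\,.\label{higher}
\ee
Among even axisymmetric functions the second eigenvalue is $\lambda_{20}$, so $(H-\lambda_1)(H-\lambda_{20})\ge0$ on them. Taking the expectation value in $f$ gives Temple's inequality \cite{Temple}. Together with the Rayleigh bound it reads
\be
\bar E-\frac{\rm Var}{\lambda_{20}-\bar E}\le\lambda_1\le\bar E\,.
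\ee

At $\rho=0.447$ these formulae give $0.6360<\bar E<0.6361$, ${\rm Var}<0.00477$ and $\lambda_{20}>3.98$. Hence $\lambda_1>0.6345$, while $\lambda_*<0.6342$. At $\rho=0.449$ they give $\lambda_1<0.6348$, while $\lambda_*>0.6359$. The crossing therefore lies in $0.447<\rho<0.449$, which implies (\ref{jc}).

For slow rotation the spectrum is explicit. With $\tau=0$, the only term of order $\sqrt\rho$ in (\ref{pencil}) is $2m\nu A^\phi$, where $A^\phi=-\frac32\sqrt\rho+\cO(\rho^{3/2})$. So $\nu^2+3m\sqrt\rho\,\nu=\ell(\ell+1)+\cO(\rho)$. The frequency with respect to $\pd_t$ is $\kappa\nu+m\Omega$, or
\be
\omega_{\ell m}=\kappa\sqrt{\ell(\ell+1)}+\frac{m\Omega}4+\cO(\rho)\,.
\ee
It stays finite as the boundary approaches the horizon. By contrast, the corotating frequencies of \cite{Mei} vanish as $\sqrt\epsilon$.

\section{Quantization and statistics}

We return to a general horizon. Take $\lambda_*<\lambda\le\lambda_1$, and a smooth gauge with $|A|^2<\lambda$. The energy (\ref{energy}) is positive, except on the zero mode $\psi_1$ when $\lambda=\lambda_1$. So the quadratic action (\ref{KG}) is quantized as one oscillator for each positive frequency.

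These frequencies can be labelled like the eigenvalues of $H$. By (\ref{quadratic}), the quadratic form of $P(\nu)/\nu$ is $c/\nu+b-a\nu$. For $\nu>0$ and normalized $\psi$ it decreases at a rate of at least $\min(\lambda-|A|^2)>0$. Hence the $j$-th eigenvalue of $P(\nu)/\nu$ decreases strictly to $-\infty$. If $\lambda_j>\lambda$ it starts at $+\infty$, and so it vanishes at exactly one $\nu_j>0$. We call the modes with $j\ge2$ the shape modes. The mode $j=1$ is the overall displacement, and it becomes the zero mode when $\lambda=\lambda_1$.

In equilibrium with the black hole, the temperature conjugate to $\xi$ is $\kappa/2\pi$. The surface gravity cancels from the Boltzmann factors, and the entropy of the shape modes is
\be
S_{\rm shape}=\sum_{j\ge2}F(2\pi\nu_j)\,,\qquad F(y)=\frac y{e^y-1}-\ln(1-e^{-y})\le\frac{1+y}{e^y-1}\,.\label{entropy}
\ee
It depends neither on $G$ nor on $\delta$.

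To bound it, note that $P(\nu_j)\le0$ on a subspace of dimension $j$. Write an element of this subspace as $\psi=\psi_1\chi$, and let $\|\cdot\|$ be the $L^2$ norm with weight $\psi_1^2$. The inequality becomes
\be
\|(\nabla+i\nu_jA)\chi\|^2+(\lambda_1-\lambda)\|\chi\|^2\le\lambda\,\nu_j^2\,\|\chi\|^2\,.
\ee
Since $|A|^2<\lambda$, the triangle inequality gives
\be
\int\bar\psi(H-\lambda)\psi=\|\nabla\chi\|^2+(\lambda_1-\lambda)\|\chi\|^2\le4\lambda\,\nu_j^2\,\|\chi\|^2\,.
\ee
By the min-max principle $\lambda_j-\lambda\le4\lambda\nu_j^2$, and so
\be
2\pi\nu_j\ge\pi\sqrt{\lambda_j/\lambda-1}\ge\pi\sqrt{\lambda_j/\lambda_1-1}\,.\label{nubound}
\ee
The function $F$ is decreasing, and $\lambda_j$ grows as a power of $j$ by Weyl's law. The sum (\ref{entropy}) therefore converges without a cutoff, and it is bounded uniformly in the pressure.

For Kerr with $J/M^2<j_c$ we have $\rho<1/2$. Then (\ref{crude}) and (\ref{higher}) give, for $\ell\ge1$,
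\be
\frac{\lambda_{\ell m}}{\lambda_1}-1\ge\ell(\ell+1)-\frac{\rho\,(m^2+4)}{1+\rho}\ge\frac{2\ell^2+3\ell-4}3\,.
\ee
The bound (\ref{nubound}) thus exceeds $1.8$ for $\ell=1$, and $2.5\,\ell$ for $\ell\ge2$. This yields our fourth result: {\it for every Kerr black hole below the critical spin, and every $\lambda_*<\lambda\le\lambda_1$,}
\be
S_{\rm shape}\le\frac{3\times2.8}{e^{1.8}-1}+\sum_{\ell\ge2}\frac{(2\ell+1)(1+2.5\,\ell)}{e^{2.5\,\ell}-1}<1.67+0.25<2\,.
\ee
For the massless field on the Schwarzschild horizon, (\ref{static}) gives $S_{\rm shape}\approx3F(2\pi\sqrt2)\approx4\times10^{-3}$.

We add three remarks.
\begin{itemize}
\item The displacement mode was left out of (\ref{entropy}). For $\lambda<\lambda_1$ it adds at most $F(\pi\sqrt{\lambda_1/\lambda-1})$. This is again independent of $G$ and $\delta$, and it grows only logarithmically as $\lambda\to\lambda_1$.

\item In \cite{Mei}, modes up to $\ell\sim\epsilon^{-1/2}$ are thermally excited. The entropy is then of order $1/\epsilon$ and can be matched to the area by a choice of $\epsilon$. For the action evaluated on the boundary itself, only the lowest few multipoles are excited, and no choice of distance or cutoff gives a match.

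\item The Bekenstein-Hawking entropy does appear in (\ref{main}), but in the term that has no dynamics. For a stationary boundary $\Delta\eta=\kappa\Delta t$, and the second term equals $-\Delta t\,(\kappa/2\pi)({\rm Area}/4G)$, as expected from \cite{CT}.
\end{itemize}

\section{Summary}

We have derived the dynamics of a boundary near a bifurcate Killing horizon without the average location assumption of \cite{Mei}. In terms of the support function, the leading dynamical term is the free action (\ref{main}), valid at finite amplitude and for any subextremal rotation. A pressure holds the boundary in place. With no subtraction term the pressure must be the lowest eigenvalue of $H$, and the field is then exactly massless.

Growing modes are absent precisely in the range (\ref{window}). For Kerr this range closes at the spin (\ref{jc}), which cannot be seen in a slow rotation expansion. Below that spin the shape modes carry an entropy smaller than $2$, however large the black hole is.

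These results rest on two assumptions.
\begin{itemize}
\item The bulk metric is fixed, as in \cite{Mei}. The pressure and the subtraction are parameters of the boundary action, and we have not derived them from a model of the interior. Our stability statements concern the motion of the boundary only. Coupling it to gravitational waves requires boundary conditions on the metric, and \cite{Anninos,Galante} show how rich the resulting spectrum can be.

\item The limit $\delta\to0$ is taken at fixed wave number, and in section 6 we quantize the limiting action. We make no claim about quantum corrections from the higher orders in $\delta$. Note also that the light cones of (\ref{effmetric}) are wider than those of the induced metric by a factor of order $1/\delta$. The GHY boundary is thus much stiffer than a membrane of causal matter, which is why so few of its modes are excited. Our entropy bound does not apply to additional fields living on it.
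\end{itemize}

\begin{thebibliography}{99}

\bibitem{tHooft} G.~'t Hooft, ``On the quantum structure of a black hole,'' Nucl.\ Phys.\ B {\bf 256} (1985) 727.

\bibitem{Thorne} K.~S.~Thorne, R.~H.~Price and D.~A.~Macdonald (eds.), {\it Black Holes: The Membrane Paradigm}, Yale University Press (1986).

\bibitem{Parikh} M.~Parikh and F.~Wilczek, ``An action for black hole membranes,'' arXiv:gr-qc/9712077.

\bibitem{Mei} J.~Mei, ``Fluctuating black hole horizons,'' arXiv:1305.4461.

\bibitem{York} J.~W.~York, ``Role of conformal three-geometry in the dynamics of gravitation,'' Phys.\ Rev.\ Lett.\ {\bf 28} (1972) 1082.

\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, ``Action integrals and partition functions in quantum gravity,'' Phys.\ Rev.\ D {\bf 15} (1977) 2752.

\bibitem{LMPS} L.~Lehner, R.~C.~Myers, E.~Poisson and R.~D.~Sorkin, ``Gravitational action with null boundaries,'' arXiv:1609.00207.

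\bibitem{Maitra} M.~Maitra, D.~Maity and B.~R.~Majhi, ``BMS Goldstone modes near the horizon of a Kerr black hole are thermal,'' arXiv:2107.12164.

\bibitem{Carlip} S.~Carlip, ``A Schwarzian on the stretched horizon,'' arXiv:2203.13323.

\bibitem{VZ} E.~Verlinde and K.~M.~Zurek, ``Modular fluctuations from shockwave geometries,'' arXiv:2208.01059.

\bibitem{Anninos} D.~Anninos, D.~A.~Galante, S.~Georgescu, C.~Maneerat and A.~Svesko, ``The stretched horizon limit,'' arXiv:2512.16738.

\bibitem{Galante} D.~A.~Galante, S.~Georgescu and A.~Svesko, ``Stretched horizons near extremal black holes,'' arXiv:2612.15659.

\bibitem{Larsen} A.~L.~Larsen and C.~O.~Lousto, ``On the stability of spherical membranes in curved spacetimes,'' arXiv:gr-qc/9602009; ``Are higher order membranes stable in black hole spacetimes?,'' arXiv:gr-qc/9610051.

\bibitem{Reilly} R.~C.~Reilly, ``Variational properties of functions of the mean curvatures for hypersurfaces in space forms,'' J.\ Diff.\ Geom.\ {\bf 8} (1973) 465.

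\bibitem{Arreaga} G.~Arreaga, R.~Capovilla and J.~Guven, ``Noether currents for bosonic branes,'' arXiv:hep-th/0002088.

\bibitem{dRT} C.~de Rham and A.~J.~Tolley, ``DBI and the Galileon reunited,'' arXiv:1003.5917.

\bibitem{MMP} F.~Mahmoudi, R.~Mazzeo and F.~Pacard, ``Constant mean curvature hypersurfaces condensing along a submanifold,'' arXiv:math/0405564.

\bibitem{Schneider} R.~Schneider, {\it Convex Bodies: The Brunn-Minkowski Theory}, Cambridge University Press (1993).

\bibitem{Jaramillo} J.~L.~Jaramillo, ``A Young-Laplace law for black hole horizons,'' arXiv:1309.6593.

\bibitem{CT} S.~Carlip and C.~Teitelboim, ``The off-shell black hole,'' Class.\ Quant.\ Grav.\ {\bf 12} (1995) 1699.

\bibitem{AMS} L.~Andersson, M.~Mars and W.~Simon, ``Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 12} (2008) 853.

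\bibitem{GS} G.~J.~Galloway and R.~Schoen, ``A generalization of Hawking's black hole topology theorem to higher dimensions,'' Commun.\ Math.\ Phys.\ {\bf 266} (2006) 571.

\bibitem{CIPP} G.~Contreras, R.~Iturriaga, G.~P.~Paternain and M.~Paternain, ``Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values,'' Geom.\ Funct.\ Anal.\ {\bf 8} (1998) 788.

\bibitem{Gomes} D.~A.~Gomes, ``A stochastic analogue of Aubry-Mather theory,'' Nonlinearity {\bf 15} (2002) 581.

\bibitem{Temple} G.~Temple, ``The theory of Rayleigh's principle as applied to continuous systems,'' Proc.\ Roy.\ Soc.\ A {\bf 119} (1928) 276.

\end{thebibliography}

\end{document}
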